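\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{\textbf{Positive Bakry--\'Emery curvature and the existence of infinitely many weighted minimal hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any complete non-compact Riemannian manifold of dimension $n+1\geq 3$ carrying a smooth function $f$ with $\Ric+\nabla^2f\geq\kappa>0$ contains infinitely many embedded $f$-minimal hypersurfaces of finite weighted area, each smooth away from a closed set of dimension at most $n-7$. No other curvature or growth condition is imposed, so the weighted form of Yau's conjecture holds on every non-compact gradient shrinking Ricci soliton. In fact each min-max width $\omega_p$ is attained, with no loss of area at infinity, by a multiple of a connected hypersurface of index at most $p$. If $n\leq 6$ the multiplicity is one.

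The proof is based on: (i) min-max on closed approximating manifolds, with the weight increased outside a large ball, which leaves little area outside that ball; and (ii) a Poincar\'e inequality of Choi--Wang type for the resulting hypersurfaces, which confines most of their area to a ball of fixed size. The change of weight may destroy the curvature hypothesis. We show, by means of a Reilly-type identity, that the Poincar\'e inequality survives, because it needs only a bound on the gradient of the change and an upper bound on its drift Laplacian.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this article is to prove the following result.

\begin{thm}\label{thm:main}
Let $(N,g)$ be a complete, connected, non-compact Riemannian manifold of dimension $n+1$, $n\geq2$, and let $f\in C^\infty(N)$ satisfy
\begin{equation}\label{eq:BE}
\Ric_f:=\Ric+\nabla^2f\geq\kappa g\qquad\text{for some constant }\kappa>0.
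\end{equation}
Then $N$ contains infinitely many connected $f$-minimal hypersurfaces of finite weighted area and finite Morse index.
\end{thm}

\begin{rem}\label{rem:def}
A \emph{weight} is a smooth positive function $\varrho$. A \emph{minimal hypersurface for $\varrho$} is a smooth embedded hypersurface $M$ of locally finite area, whose multiplicity one varifold $|M|$ is stationary for $\int\varrho\,d\mathcal H^n$, and whose singular set $\sing M=\overline M\setminus M$ is empty if $n\leq6$ and has Hausdorff dimension at most $n-7$ if $n\geq7$. Hypersurfaces with the same closure are identified. The index is taken with respect to normal vector fields compactly supported in $M$. When $\varrho=e^{-f}$ we call $M$ \emph{$f$-minimal}, and its weighted area is $\sigma(M)=\int_Me^{-f}d\mathcal H^n$. We do not assert that $\overline M$ is compact.
\end{rem}

\begin{rem}
A gradient shrinking Ricci soliton is a complete manifold with $\Ric_f=g/2$. Theorem~\ref{thm:main} applies to all non-compact ones of dimension at least three, whether or not their curvature is bounded.
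\end{rem}

The hypersurfaces come from the min-max widths $\omega_p$ of $(N,e^{-f})$ (Definition~\ref{def:width}), about which we prove the following.

\begin{thm}\label{thm:widths}
Let $N$, $g$, $f$ be as in Theorem~\ref{thm:main}. For each $p\geq1$ there are a connected $f$-minimal hypersurface $M_p$ of index at most $p$ and a positive integer $m_p$ with
\[
\omega_p=m_p\,\sigma(M_p)<\infty .
\]
If $2\leq n\leq6$, then $M_p$ can be taken two-sided with $m_p=1$. In that case $\sigma(M_p)\geq c\,p^{1/(n+1)}$ with $c>0$ independent of $p$.
\end{thm}

\subsection{The role of a spectral gap in the proof}

The main issue is that area may escape to infinity during the min-max process. It is not enough to know that some area stays behind, since the same hypersurface could then be produced for every $p$. We need to keep all of it.

Suppose that a hypersurface has a definite amount of area near a base point and a definite amount very far away. Then a truncated distance function has small Rayleigh quotient on it. A uniform spectral gap therefore prevents loss of area, and \eqref{eq:BE} is the natural hypothesis for such a gap, by the argument of Choi--Wang \cite{CW}. That argument applies to exact solutions, however, whereas the loss would occur along approximate ones. The central result here, Proposition~\ref{prop:gap}, is a spectral gap for a class of approximate solutions that is large enough for the min-max construction.

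\subsection{An outline of the proof}

Let $B_R$ be the ball of radius $R$ about a fixed point. We use a function $\chi_R$ that vanishes on $B_R$, equals $1$ outside $B_{R+1}$, and has $|\nabla\chi_R|$ and $\Delta_f\chi_R$ bounded from above independently of $R$. The proof of Theorem~\ref{thm:widths} has three steps.

\begin{enumerate}
\item[\textsc{step (i)}] There is $t_0>0$, independent of $R$, such that for $t\in[0,t_0]$ all finite-area minimal hypersurfaces for $e^{-f+t\chi_R}$ satisfy a uniform Poincar\'e inequality (Section~\ref{sec:gap}).
\item[\textsc{step (ii)}] On a closed manifold, a bound on the change of the width along a path of weights $\varrho e^{t\chi}$ gives, for some $t$, a min-max varifold on which the integral of $\chi$ is correspondingly bounded (Section~\ref{sec:minmax}).
\item[\textsc{step (iii)}] For large $R$ the width hardly depends on the weight outside $B_R$. So \textsc{step (ii)} produces a minimal hypersurface for some weight $e^{-f+t\chi_R}$ that carries almost all of $\omega_p$. By \textsc{step (i)} no area is lost as $R\to\infty$ (Section~\ref{sec:proof}).
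\end{enumerate}

For $n\leq6$, Theorem~\ref{thm:main} is immediate from Theorem~\ref{thm:widths}. For $n\geq7$ we do not know whether $m_p=1$, and we use a counting argument instead (Section~\ref{sec:high}).

We close the introduction by placing these results among earlier ones.

\begin{rem}
Yau \cite{Yau} conjectured that every closed three-manifold contains infinitely many minimal surfaces. For closed manifolds with $2\leq n\leq6$ this was proved by Marques--Neves \cite{MN} under positive Ricci curvature and by Song \cite{Song} in general. For $n\geq7$, Li \cite{Li} treated generic metrics. On complete manifolds of finite volume, one minimal hypersurface was found by Chambers--Liokumovich \cite{CL}; see \cite{CDLZZ} for prescribed mean curvature. Song \cite{Song2} obtained a zero--infinity dichotomy for complete manifolds that are thick at infinity. These results do not cover our setting: $f$-minimal hypersurfaces are minimal for the metric $e^{-2f/n}g$, which is incomplete on every non-compact shrinking soliton.

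In Gaussian space, where $f$-minimal hypersurfaces are self-shrinkers, min-max theory was developed by Ketover--Zhou \cite{KZ}. The closest precedent for our theorems is the work of Sun--Wang--Zhou \cite{SWZ}, who produced self-shrinkers of arbitrarily large entropy. Under \eqref{eq:BE} there are instability and compactness theorems \cite{CMZ1,CMZ2,BSW}, but we know of no earlier theorem giving infinitely many hypersurfaces on a general non-compact $N$.
\end{rem}

\begin{rem}
Several ideas in the proof are borrowed. The Choi--Wang estimate rests on Reilly's formula \cite{Rei}, and was extended to closed $f$-minimal hypersurfaces in convex domains in \cite{CMZ1}. Reilly formulas with a multiplier appear in Qiu--Xia \cite{QX}. The device of adding a multiple of the ambient Dirichlet energy to that of a non-compact hypersurface is due to Brendle--Tsiamis \cite{BT}, who used it in Gaussian space. Differentiating a min-max value in a parameter goes back to Struwe \cite{Str} and, for the widths, to Marques--Neves--Song \cite{MNS}. Sweepouts are glued as in \cite{LMN,Song}, and the counting argument is that of \cite{MN}. Multiplicity one is deduced from Zhou's theorem \cite{Zhou} for closed manifolds.
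\end{rem}

\section{The Gaussian case, the new difficulty for general $f$ and its resolution}

Write $\Delta_f=\Delta-\nabla f\cdot\nabla$, and let $\Delta_f^M$ be the corresponding operator on a hypersurface $M$. If $N=\R^{n+1}$ and $f=|x|^2/4$, an $f$-minimal hypersurface satisfies $\Delta^M_f|x|^2=2n-|x|^2$. Integrating this identity shows that the proportion of weighted area outside $B_s$ is at most $2n/s^2$.

On a general shrinking soliton, with $f$ suitably normalised, the identity becomes
\[
\Delta_f^Mf=\tfrac n2-f+\Ric(\nu,\nu),
\]
where $\nu$ is the unit normal. This is of no use without an upper bound on the Ricci curvature. Under \eqref{eq:BE} alone one controls the drift Laplacian of the distance function, but not the trace of its Hessian on a hyperplane.

The same problem affects the perturbed weight $we^{-f}$, where $w=e^{t\chi_R}$. Its Bakry--\'Emery tensor is $\Ric_f-t\nabla^2\chi_R$, for which we have no lower bound. So we do not apply Reilly's formula for that weight. Instead we take functions that are harmonic for the \emph{original} weight, and multiply the Bochner formula by $w^2$. In the boundary term, the square of the normal derivative then has coefficient $-w^2(H_f+\partial_\nu\log w)$, where $H_f=\dv_M\nu-\partial_\nu f$. This vanishes exactly when $M$ is minimal for $we^{-f}$. The only new interior term involves $\Delta_f(w^2)$, which comparison geometry bounds from above.

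\section{Preliminaries: comparison geometry, widths and compactness}

From now on $N$, $g$, $f$ are as in Theorem~\ref{thm:main}. Fix $o\in N$, and put $r=\operatorname{dist}(o,\cdot)$ and $B_s=\{r\leq s\}$. Let $d\mu=e^{-f}d\mathcal H^{n+1}$ and $d\sigma=e^{-f}d\mathcal H^n$. For a set $E$ of locally finite perimeter let $P_\varrho(E)=\int_{\partial^*E}\varrho\,d\mathcal H^n$, and write $P=P_{e^{-f}}$. A family $\mathcal E$ of such sets is \emph{non-concentrating} if $\sup_{E\in\mathcal E}\mathcal H^n(\partial^*E\cap B_s(x))\to0$ as $s\to0$, locally uniformly in $x$.

\subsection{Distance spheres and cut-off functions}

Let $r_y$ be the distance from $y$. By the Bochner formula, $\Delta_fr_y$ decreases at rate at least $\kappa$ along minimizing geodesics from $y$ (see \cite{WW}). Hence there is $C_1$ such that
\begin{equation}\label{eq:lap}
\Delta_fr_y\leq C_1-\kappa r_y\quad\text{on }\{r_y>1/2\},\text{ for all }y\in B_1 .
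\end{equation}
This holds wherever $r_y$ is smooth, and also in the sense of distributions.

In polar coordinates about $o$ the density of $\mu$ is therefore at most $Ce^{C_1r-\kappa r^2/2}$. Since $P(B_s)\leq\liminf_{\delta\downarrow0}\delta^{-1}\mu(B_{s+\delta}\setminus B_s)$, we obtain
\begin{equation}\label{eq:epsR}
\mu(N)<\infty,\qquad \e_R:=\sup_{s\geq R}P(B_s)\to0\quad\text{as }R\to\infty .
\end{equation}

Suppose that $d$ is a Lipschitz function on an open set $U$, with $|\nabla d|=1$ a.e.\ and $\Delta d\leq C$ weakly. Let $0\leq\theta\in C_c^\infty(U)$. Test the inequality with $\theta\min\{1,(s+\delta-d)_+/\delta\}$ and let $\delta\downarrow0$. Lower semicontinuity of perimeter gives, for every $s$,
\begin{equation}\label{eq:levels}
\int_{\partial^*\{d\leq s\}}\theta\,d\mathcal H^n\leq\int\big(|\nabla\theta|+|C|\theta\big)\,d\mathcal H^{n+1}.
\end{equation}
In particular the family $\{B_s\}_{s\geq1}$ is non-concentrating.

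\begin{lem}\label{lem:cutoff}
There is $C_0$ such that for each $R\geq1$ there is a smooth $\chi_R:N\to[0,1]$ with $\chi_R=0$ on $B_R$, $\chi_R=1$ outside $B_{R+1}$, $|\nabla\chi_R|\leq C_0$ and $\Delta_f\chi_R\leq C_0$.
\end{lem}

\begin{proof}
Fix a smooth non-decreasing function $\gamma$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. By \eqref{eq:lap}, the function $u=\gamma(r-R)$ satisfies $|\nabla u|\leq C$ and, weakly, $\Delta_fu\leq C$, with $C$ independent of $R$.

Embed a neighbourhood of $B_{R+2}$, with its metric and weight, in a closed weighted manifold, and extend $u$ by $1$. Let $u_s$ solve $\partial_su_s=\Delta_fu_s$ there, with $u_0=u$. The heat semigroup preserves positivity and commutes with $\Delta_f$, so $\Delta_fu_s\leq C$. For small $s>0$ we also have $|\nabla u_s|\leq2C$ and $|u_s-u|<1/3$. Take $\chi_R=\gamma(u_s)$ on $B_{R+2}$ and $\chi_R=1$ elsewhere.
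\end{proof}

We fix $t_0\in(0,\log2]$ with $t_0C_0+2t_0^2C_0^2\leq\kappa/2$. For $t\in[0,t_0]$ and $R\geq1$, the function $w=e^{t\chi_R}$ then satisfies
\begin{equation}\label{eq:w}
1\leq w\leq2,\qquad|\nabla\log w|\leq t_0C_0,\qquad\Delta_f(w^2)\leq\kappa w^2 .
\end{equation}

\subsection{Widths}

\begin{dfn}\label{def:width}
Let $N'$ be a connected Riemannian manifold with a weight $\varrho$. Let $X$ be a finite complex with a double cover $\widetilde X$ whose class $\lambda\in H^1(X;\mathbb Z_2)$ satisfies $\lambda^p\neq0$, and write $x\mapsto-x$ for the deck transformation. A \emph{$p$-sweepout} is a non-concentrating family $\{\Phi(x)\}_{x\in\widetilde X}$ of subsets of $N'$, continuous in $L^1_{\rm loc}$, with $\Phi(-x)=N'\setminus\Phi(x)$ up to null sets. We put
\[
\omega_p(N',\varrho)=\inf_\Phi\,\sup_xP_\varrho(\Phi(x)),\qquad\omega_p=\omega_p(N,e^{-f}).
\]
\end{dfn}

When $N'$ is closed this is the usual $p$-width of the metric $\varrho^{2/n}g$, and it is at most $C(N',\varrho)\,p^{1/(n+1)}$ by the Gromov--Guth bound (see \cite{MN}). The usual lower bound holds in $N$ as well:
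\begin{equation}\label{eq:lower}
\omega_p\geq c\,p^{1/(n+1)}.
\end{equation}
Indeed, $B_1$ contains $p$ disjoint balls of radius comparable to $p^{-1/(n+1)}$. Since $\lambda^p\neq0$, every odd map $\widetilde X\to\R^p$ has a zero, so some $\Phi(x)$ bisects all these balls. The relative isoperimetric inequality then gives \eqref{eq:lower}.

\begin{lem}\label{lem:glue}
Let $(N_1,\varrho_1)$ and $(N_2,\varrho_2)$ contain a common compact set $K$, with the metrics agreeing near $K$ and the weights agreeing on $K$. Let $\zeta:N_2\to[0,\infty)$ be a Borel function with $\{\zeta=0\}=K$, whose other level sets are null. Suppose that the family $\{\zeta\leq s\}$, $s\geq0$, is non-concentrating and that $P_{\varrho_2}(\{\zeta\leq s\})\leq\eta$ for all $s\geq0$. Then
\[
\omega_p(N_2,\varrho_2)\leq\omega_p(N_1,\varrho_1)+(p+1)\eta .
\]
\end{lem}

\begin{proof}
Let $\Phi$ be a $p$-sweepout of $N_1$. The class $\lambda^p$ remains non-zero on the $p$-skeleton of $X$, so we may assume $\dim X=p$. As $S^p$ is $(p-1)$-connected, there is an odd continuous map $(a_0,\dots,a_p):\widetilde X\to S^p$. Set
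\[
\Psi(x)=\big(\Phi(x)\cap K\big)\cup\Big(\Big\{\sum_{i=0}^pa_i(x)\zeta^i<0\Big\}\setminus K\Big).
\]
The polynomial has at most $p$ positive roots $s_k$, and the corresponding level sets of $\zeta$ are null. So $\Psi$ is continuous and $\Psi(-x)=N_2\setminus\Psi(x)$. Up to an $\mathcal H^n$-null set, $\partial^*\Psi(x)$ lies in the union of $\partial^*\Phi(x)\cap K$, $\partial^*K$ and the sets $\partial^*\{\zeta\leq s_k\}$. Thus $\Psi$ is a $p$-sweepout with the required bound.
\end{proof}

\subsection{Varifolds of bounded index}

Let $\cS_p(U,\varrho)$ be the set of varifolds $V=\sum_im_i|M_i|$ of locally finite mass in $U$, where the $m_i$ are positive integers and the $M_i$ are the components of a minimal hypersurface for $\varrho$ in $U$ of index at most $p$. We allow $V=0$, and we write $\|V\|_\varrho=\varrho\|V\|$.

Call a component \emph{stable} if the second variation is non-negative on it or, when it is one-sided, on its two-sided double cover. For $n\leq6$ we consider the condition
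\begin{itemize}
\item[(Z)] each $M_i$ is either stable, or two-sided with $m_i=1$.
\end{itemize}
We use the standard compactness theorem in the following local form.

\begin{thm}[\cite{SS,Sharp,DeyC}]\label{thm:compact}
Let open sets $U_k$ exhaust $N$, let weights $\varrho_k$ converge locally smoothly to a weight $\varrho$, and let $V_k\in\cS_p(U_k,\varrho_k)$ have locally uniformly bounded mass. Then a subsequence converges as varifolds to some $V\in\cS_p(N,\varrho)$. If $n\leq6$ and each $V_k$ satisfies {\rm(Z)}, then so does $V$.
\end{thm}

The last assertion is the usual analysis of multiplicity, as in \cite{Sharp}. The convergence is smooth and graphical away from at most $p$ points. A component of $V$ that is approached by stable components is stable. A component approached by two or more distinct sheets is also stable, because the normalised distance between the outermost sheets converges to a positive Jacobi field away from those points. Along any other component the convergence has multiplicity one. It is then smooth everywhere by Allard's theorem, and the component is two-sided.

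\section{A spectral gap that survives perturbation of the weight}\label{sec:gap}

\begin{prop}\label{prop:gap}
Let $w\in C^\infty(N)$ satisfy \eqref{eq:w}, and let $M\neq\emptyset$ be a minimal hypersurface for $we^{-f}$ with $\sigma(M)<\infty$. Then $M$ is connected, and every bounded Lipschitz function $u$ on $N$ satisfies
\begin{equation}\label{eq:poincare}
\inf_{c\in\R}\int_M(u-c)^2\,d\sigma\leq\frac{16}{\kappa}\int_M|\nabla^Mu|^2\,d\sigma .
\end{equation}
\end{prop}

\subsection{A resolvent coupling the hypersurface to the ambient space}

Fix $\alpha>0$, and define
\begin{gather*}
D(u,v)=\int_N\nabla u\cdot\nabla v\,d\mu,\qquad\langle u,v\rangle=\int_Muv\,w^{-1}d\sigma,\\
Q(u,v)=\int_Mw\,\nabla^Mu\cdot\nabla^Mv\,d\sigma+\alpha D(u,v).
\end{gather*}
We abbreviate $D(u)=D(u,u)$ and $Q(u)=Q(u,u)$. Let $\cX$ be the completion of the compactly supported Lipschitz functions on $N$ in the inner product $(u,v)=Q(u,v)+\langle u,v\rangle$.

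Since $N$ is connected, the norm of $\cX$ controls the $H^1$ norm on each compact set. So elements of $\cX$ are functions in $H^1_{\rm loc}(N)$ with trace in $H^1(M,\sigma)$. The space $C_c^\infty(N)$ is dense in $\cX$, and $\cX$ is closed under truncation. As $N$ is complete and $\mu(N)$ and $\sigma(M)$ are finite, $\cX$ contains all bounded Lipschitz functions.

Define $T:\cX\to\cX$ by $(Tu,v)=\langle u,v\rangle$ for all $v\in\cX$. Then $T$ is self-adjoint and $0\leq T\leq1$.

\begin{lem}\label{lem:contract}
Let $q=(1+\kappa/4)^{-1}$. Then $D(Tu)\leq q^2D(u)$ for all $u\in\cX$.
\end{lem}

\begin{proof}
By density we may assume $u\in C_c^\infty(N)$. Put $h=Tu$ and $F=u-h$, so that
\begin{equation}\label{eq:weak}
Q(h,v)=\langle F,v\rangle\qquad\text{for all }v\in\cX .
\end{equation}

\emph{Step 1: the equations.} Taking $v=(\pm h-\sup|u|)_+$ shows that $|h|\leq\sup|u|$. In particular $F$ is bounded. Also $\Delta_fh=0$ on $N\setminus\overline M$.

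Near a point of $M$, the complement of $M$ has two sides. On each side let $\nu$ be the outward unit normal and $h_\nu$ the corresponding one-sided derivative. Let $J$ be the sum of the two values of $h_\nu$; this is well defined even if $M$ is one-sided. For $v$ compactly supported away from $\sing M$,
\begin{equation}\label{eq:J}
D(h,v)=\int_MJv\,d\sigma .
\end{equation}
Writing $\dv_f^M$ for the divergence on $M$ with respect to $\sigma$, we can therefore express \eqref{eq:weak} as
\begin{equation}\label{eq:strong}
-w\,\dv_f^M(w\nabla^Mh)=F-\alpha wJ\qquad\text{on }M .
\end{equation}

A priori $J\in H^{-1/2}_{\rm loc}(M)$. Suppose that $h|_M\in H^{k+1/2}_{\rm loc}$ for an integer $k\geq0$. Then $h$ is locally of class $H^{k+1}$ up to $M$ on each side, so $J\in H^{k-1/2}_{\rm loc}$. By \eqref{eq:strong}, $h|_M\in H^{k+3/2}_{\rm loc}$. It follows that $h$ is smooth up to $M$ from each side.

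\emph{Step 2: cut-off functions.} We claim that there are Lipschitz functions $\eta_k:N\to[0,1]$, compactly supported in $N\setminus\sing M$ and tending pointwise to $1$ there, such that
\begin{equation}\label{eq:ek}
e_k:=\int_N|\nabla\eta_k|^2|\nabla h|^2d\mu+\int_M|\nabla^M\eta_k|^2\big(1+|\nabla^Mh|^2\big)d\sigma\to0 .
\end{equation}
If $\sing M=\emptyset$, take $\eta_k=\min\{1,(2-r/k)_+\}$.

Otherwise $n\geq7$, and we must also cut off near $\sing M\cap B_{2k}$. The monotonicity formula gives $\sigma(M\cap B_s(x))\leq Cs^n$ for $x\in B_{2k}$ and $s\leq1$. Test \eqref{eq:weak} with $\theta^2h$, where $\theta$ is a standard cut-off function at scale $s$. Since $h$ and $F$ are bounded, we get
\[
\int_{B_{2s}(x)}|\nabla h|^2d\mu+\int_{M\cap B_{2s}(x)}\big(1+|\nabla^Mh|^2\big)d\sigma\leq Cs^{n-2}
\]
for $x\in B_{2k}$ and small $s$, with $C$ independent of $x$ and $s$.

As $\mathcal H^{n-4}(\sing M)=0$, we can cover $\sing M\cap B_{2k}$ by finitely many open balls $B_{s_i}(x_i)$, centred on that set, with $\sum s_i^{n-4}$ as small as we wish. Multiply the function above by the minimum over $i$ of $s_i^{-1}$-Lipschitz functions equal to $0$ on $B_{s_i}(x_i)$ and to $1$ outside $B_{2s_i}(x_i)$. The new factor contributes at most $C\sum s_i^{n-4}$ to $e_k$. This proves the claim.

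\emph{Step 3: the Reilly-type identity.} On $N\setminus\overline M$ consider the vector field
\[
Y=\tfrac12w^2\,\nabla|\nabla h|^2-\tfrac12|\nabla h|^2\,\nabla(w^2),
\]
and let $\dv_f$ be the divergence with respect to $\mu$. The Bochner formula, \eqref{eq:BE} and \eqref{eq:w} give
\begin{align}
\dv_fY&=w^2\big(|\nabla^2h|^2+\Ric_f(\nabla h,\nabla h)\big)-\tfrac12\Delta_f(w^2)\,|\nabla h|^2\notag\\
&\geq w^2|\nabla^2h|^2+\tfrac\kappa2|\nabla h|^2 .\label{eq:divY}
\end{align}

We next compute $Y\cdot\nu$ on one side of $M$. Let $A(\xi,\xi)=\nabla_\xi\nu\cdot\xi$ and $H_f=\dv_M\nu-\partial_\nu f$. Using $\Delta_fh=0$ for the first formula, we have
\begin{align*}
\nabla^2h(\nu,\nu)&=-\Delta_f^Mh-H_fh_\nu,\\
\nabla^2h(\nabla^Mh,\nu)&=\nabla^Mh\cdot\nabla^Mh_\nu-A(\nabla^Mh,\nabla^Mh).
\end{align*}
Consequently
\begin{align*}
Y\cdot\nu={}&w^2\big(\nabla^Mh\cdot\nabla^Mh_\nu-h_\nu\Delta_f^Mh\big)-w^2\big(H_f+\partial_\nu\log w\big)h_\nu^2\\
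&-w^2A(\nabla^Mh,\nabla^Mh)-w\,\partial_\nu w\,|\nabla^Mh|^2 .
\end{align*}
The term containing $h_\nu^2$ vanishes, because $M$ is minimal for $we^{-f}$. The terms in the second line depend only on $h|_M$ and are odd in $\nu$, so they cancel when the two sides are added. The sum of $Y\cdot\nu$ over the two sides is thus
\[
w^2\big(\nabla^Mh\cdot\nabla^MJ-J\Delta_f^Mh\big).
\]

Write $\eta=\eta_k$. We apply the divergence theorem, integrate by parts on $M$, and use \eqref{eq:strong}:
\begin{align*}
\int_{N\setminus\overline M}\dv_f(\eta^2Y)\,d\mu
&=-2\int_M\Big(\eta^2wJ\,\dv_f^M(w\nabla^Mh)+\eta w^2J\,\nabla^M\eta\cdot\nabla^Mh\Big)d\sigma\\
&=2\int_M\Big(\eta^2JF-\alpha\eta^2wJ^2-\eta w^2J\,\nabla^M\eta\cdot\nabla^Mh\Big)d\sigma\\
&\leq2\int_M\eta^2JF\,d\sigma+C\alpha^{-1}e_k .
\end{align*}
In the last line we used Young's inequality. On the other hand,
\[
|2\eta\nabla\eta\cdot Y|\leq\eta^2w^2|\nabla^2h|^2+C\big(|\nabla\eta|^2+|\nabla\eta|\big)|\nabla h|^2,
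\]
and $\int|\nabla\eta||\nabla h|^2d\mu\leq(e_kD(h))^{1/2}$. Together with \eqref{eq:divY} and \eqref{eq:J}, these estimates give
\[
\frac\kappa2\int_N\eta_k^2|\nabla h|^2d\mu\leq2D(h,\eta_k^2F)+o(1)\qquad\text{as }k\to\infty .
\]

Since $F$ is bounded and $\int|\nabla\eta_k||\nabla h|\,d\mu\leq(e_k\mu(N))^{1/2}$, we have $D(h,\eta_k^2F)\to D(h,F)=D(h,u)-D(h)$. Hence $(1+\kappa/4)D(h)\leq D(h,u)$, and the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $a\in(q,1)$, and let $v$ lie in the spectral subspace of $T$ for $[a,1]$. For each $k$ we can write $v=T^kv_k$ with $(v_k,v_k)\leq a^{-2k}(v,v)$. By Lemma~\ref{lem:contract},
\[
D(v)\leq q^{2k}D(v_k)\leq\alpha^{-1}(q/a)^{2k}(v,v)\to0 .
\]
So the spectral subspace for $(q,1]$ consists of constants.

Given $u$, choose $c$ so that $v=u-c$ satisfies $\langle v,1\rangle=0$. Note that $c$ does not depend on $\alpha$. Then $(v,1)=0$, and therefore
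\[
\langle v,v\rangle=(Tv,v)\leq q\big(Q(v)+\langle v,v\rangle\big).
\]
That is, $\frac\kappa4\langle v,v\rangle\leq Q(v)$. Letting $\alpha\to0$ and using $1\leq w\leq2$, we obtain \eqref{eq:poincare}.

Finally let $M'$ be a component of $M$, and let $\eta_k$ be as in \eqref{eq:ek} (with $h=0$, say). The function $\eta_k1_{M'}$ has compact support in $M$, so it extends to a bounded Lipschitz function on $N$. Applying \eqref{eq:poincare} and letting $k\to\infty$ shows that $1_{M'}$ is constant on $M$.
\end{proof}

\subsection{Decay of area}

\begin{prop}\label{prop:decay}
There are constants $R_0$ and $C_2$, depending only on $(N,g,f)$ and $o$, with the following property. Let $R\geq R_0+1$ and $t\in[0,t_0]$, and let $M$ be a minimal hypersurface for $e^{-f+t\chi_R}$ with $\sigma(M)<\infty$. Then
\[
\sigma(M\setminus B_{R_0+1+s})\leq C_2\,\sigma(M)^2s^{-2}\qquad\text{for all }s>0 .
\]
\end{prop}

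\begin{proof}
Assume $M\neq\emptyset$, and let $y\in\overline M$ be a point nearest to $o$. Suppose that $r(y)\geq2$. Let $z$ be the point at distance $1$ from $o$ on a minimizing geodesic from $o$ to $y$. Then $r_z$ is smooth near $y$, and its restriction to $\overline M$ has a minimum at $y$.

By the maximum principle for stationary varifolds \cite{WhiteMP}, the region $\{r_z\geq r_z(y)\}$ cannot be strictly mean convex at $y$ for the weight $e^{-f+t\chi_R}$. With \eqref{eq:lap} this gives, at $y$,
\[
0\leq\Delta_fr_z+t\nabla\chi_R\cdot\nabla r_z\leq C_1-\kappa(r(y)-1)+t_0C_0 .
\]
So in all cases $r(y)\leq R_0:=2+(C_1+t_0C_0)/\kappa$.

Since $M$ is $f$-minimal in $B_{R_0+1}$, the monotonicity formula gives $\sigma(M\cap B_{R_0+1})\geq a_0$, where $a_0>0$ is independent of $R$, $t$ and $M$. Put $b=\sigma(M\setminus B_{R_0+1+s})$ and $u=\min\{s,(r-R_0-1)_+\}$. For every $c$,
\[
\int_M(u-c)^2d\sigma\geq a_0c^2+b(s-c)^2\geq\frac{a_0b}{a_0+b}\,s^2\geq\frac{a_0b}{\sigma(M)}\,s^2 .
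\]
Now \eqref{eq:poincare} gives the result with $C_2=16/(\kappa a_0)$.
\end{proof}

\section{A min-max construction on closed manifolds}\label{sec:minmax}

In this section $N'$ is a closed connected Riemannian manifold of dimension $n+1\geq3$. We use two known results, stated for the weight $1$.

For the first, let
\[
E_\e(u)=\int_{N'}\frac\e2|\nabla u|^2+\frac{(1-u^2)^2}{4\e}
\]
be the Allen--Cahn energy. Let $c_\e(p)$ be the infimum of $\max E_\e$ over compact symmetric subsets of $H^1(N')\setminus\{0\}$ of $\mathbb Z_2$-cohomological index at least $p+1$.

\begin{thm}\label{thm:AC}
There is a universal constant $c_*>0$ such that the following hold.
\begin{itemize}
\item[\rm(a)] {\rm(Gaspar--Guaraco \cite{GG}.)} If $c_\e(p)<E_\e(0)$, then $E_\e$ has a critical point $u_\e$ with $|u_\e|\leq1$, $E_\e(u_\e)=c_\e(p)$ and Morse index at most $p$.
\item[\rm(b)] {\rm(Dey \cite{Dey}.)} $c_\e(p)\to c_*\,\omega_p(N',1)$ as $\e\to0$.
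\item[\rm(c)] {\rm(\cite{HT,TW,Wic,Gua,Gas}.)} Any sequence $\e_k\to0$ has a subsequence along which each of the two terms of the energy density of $u_{\e_k}$ converges, as a measure, to $\frac12c_*\|V\|$ for some $V\in\cS_p(N',1)$.
\end{itemize}
\end{thm}

\begin{thm}[{Zhou \cite[Theorem C]{Zhou}}]\label{thm:Zhou}
If $n\leq6$, then for every smooth metric on $N'$ there is $V\in\cS_p(N',1)$ of mass $\omega_p(N',1)$ that satisfies {\rm(Z)}.
\end{thm}

From these we deduce the following variant of \cite[Lemma 2]{MNS}.

\begin{prop}\label{prop:select}
Let $\varrho$ be a weight on $N'$, let $\chi\in C^\infty(N')$ and $\tau>0$, and put $\omega(t)=\omega_p(N',\varrho e^{t\chi})$. For each integer $j\geq1$ there are $t\in[0,\tau]$, a smooth function $\psi$ with $\|\psi\|_{C^j}\leq1/j$, and $V\in\cS_p(N',\varrho')$, where $\varrho'=\varrho e^{t\chi+\psi}$, such that
\[
\big|\,\|V\|_{\varrho'}(N')-\omega(t)\big|\leq\frac1j,\qquad
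\int\chi\,d\|V\|_{\varrho'}\leq\frac{\omega(\tau)-\omega(0)}{\tau}+\frac1j .
\]
If $n\leq6$, then $V$ can be taken to satisfy {\rm(Z)}.
\end{prop}

The proof rests on an elementary observation.

\begin{lem}\label{lem:branch}
Let $S$ be a countable disjoint union of second countable smooth manifolds, and let $\mathbf t,a,b$ be smooth functions on $S$ with $da=b\,d\mathbf t$. Let $c$ be a Lipschitz function on an interval. Then for almost every $t$, each $y\in S$ with $\mathbf t(y)=t$ and $a(y)=c(t)$ satisfies $b(y)=c'(t)$.
\end{lem}

\begin{proof}
By Sard's theorem we may discard the critical values of $\mathbf t$. The set $\{d\mathbf t\neq0\}$ is covered by countably many charts, in each of which $a=a_i(\mathbf t)$ and $b=a_i'(\mathbf t)$ for a smooth function $a_i$ of one variable. For each $i$ we have $c'=a_i'$ almost everywhere on $\{c=a_i\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:select}]
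\emph{The case $n\geq7$.} We take $\psi=0$. Let $E_{\e,t}$ and $c_{\e,t}$ be the energy and its $p$-th min-max value for the metric $g_t=(\varrho e^{t\chi})^{2/n}g$. Then
\begin{equation}\label{eq:dE}
\partial_tE_{\e,t}(u)=\int_{N'}\chi\Big(\frac{n-1}{n}\cdot\frac\e2|\nabla u|_{g_t}^2+\frac{n+1}{n}\cdot\frac{(1-u^2)^2}{4\e}\Big)d\mathrm{vol}_{g_t}.
\end{equation}
In particular $|\partial_tE_{\e,t}|\leq2\sup|\chi|\,E_{\e,t}$. So for small $\e$ the functions $t\mapsto c_{\e,t}$ are uniformly bounded and uniformly Lipschitz on $[0,\tau]$, and Theorem~\ref{thm:AC}(a) applies for all these $t$.

For fixed $\e$, the map $(t,u)\mapsto\e^2\Delta_{g_t}u+u-u^3$ from $\R\times C^{2,1/2}$ to $C^{0,1/2}$ is real analytic and Fredholm. Its zero set is $\sigma$-compact, by the maximum principle and Schauder estimates. By the Lyapunov--Schmidt reduction, the zero set is locally a finite-dimensional real analytic set. Hence it is a countable union of finite-dimensional submanifolds. On each of these, $a=E_{\e,t}(u)$ and $b=\partial_tE_{\e,t}(u)$ satisfy $da=b\,dt$, because $u$ is a critical point.

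Fix a sequence $\e_k\to0$. By Lemma~\ref{lem:branch}, for almost every $t$ and all large $k$, the critical points $u_k$ given by Theorem~\ref{thm:AC}(a) satisfy $\partial_tE_{\e_k,t}(u_k)=\partial_tc_{\e_k,t}$. By Fatou's lemma and Theorem~\ref{thm:AC}(b),
\[
\int_0^\tau\liminf_{k\to\infty}\partial_tc_{\e_k,t}\,dt\leq c_*\big(\omega(\tau)-\omega(0)\big).
\]
So we can fix $t$ and a subsequence along which
\[
\lim_{k\to\infty}\partial_tE_{\e_k,t}(u_k)\leq c_*\,\frac{\omega(\tau)-\omega(0)}{\tau}.
\]
Let $V$ be given by Theorem~\ref{thm:AC}(c) for the metric $g_t$. Its $g_t$-mass is $\omega(t)$. By \eqref{eq:dE}, the limit on the left equals $c_*\int\chi\,d\|V\|_{\varrho'}$.

\emph{The case $n\leq6$.} We first choose $\psi$ by the usual transversality argument (\cite{WhiteB}; compare \cite{MNS}). Let $\mathcal B$ be a separable Banach space that embeds continuously and densely in $C^\infty(N')$. Consider the triples $(t,\psi,M)$, where $\psi\in\mathcal B$ and $M$ is a closed connected minimal hypersurface for $\varrho e^{t\chi+\psi}$.

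A variation of $\psi$ changes the weighted mean curvature vector of $M$ by its normal gradient, up to sign. As $M$ is embedded, these normal gradients are dense among smooth normal fields. Hence the triples form a separable smooth Banach manifold, and its projection to $\mathcal B$ is Fredholm of index one. By the Sard--Smale theorem this projection has arbitrarily small regular values $\psi$. The fibre over such a $\psi$ is a second countable one-dimensional manifold.

Apply Sard's theorem to the function $t$ on this fibre. For almost every $t$, all closed connected minimal hypersurfaces for $\varrho e^{t\chi+\psi}$ then lie on a fixed countable collection of smooth branches $t\mapsto M_i(t)$. Along any finite integer combination $V(t)$ of these branches, the derivative of the weighted mass is $\int\chi\,d\|V(t)\|_{\varrho'}$.

Now apply Lemma~\ref{lem:branch} to these countably many combinations and to the Lipschitz function $c(t)=\omega_p(N',\varrho e^{t\chi+\psi})$. For almost every $t$, the varifold given by Theorem~\ref{thm:Zhou} for the metric $(\varrho')^{2/n}g$ satisfies $\int\chi\,d\|V\|_{\varrho'}=c'(t)$. Choose such a $t$ with $c'(t)\leq(c(\tau)-c(0))/\tau$. Since $c\to\omega$ uniformly on $[0,\tau]$ as $\psi\to0$, the conclusion holds when $\psi$ is small enough.
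\end{proof}

\section{Proof of the theorem on widths}\label{sec:proof}

\subsection{Closed approximations of $N$}

By the coarea formula, $\chi_j$ has a regular value $s\in(0,1)$ with $\sigma(\{\chi_j=s\})\leq C_0\,\mu(N\setminus B_j)$. Let $\Omega_j$ be the component of $\{\chi_j\leq s\}$ containing $o$. It is a smooth compact domain, $B_j\subset\Omega_j\subset B_{j+1}$, and $0<P(\Omega_j)\to0$.

Let $N_j$ be the double of $\Omega_j$. Give it any smooth metric that agrees with $g$ on a neighbourhood of the first copy of $\Omega_j$, and let $d_j$ be the distance from that copy. For small $s$ the sets $\{d_j\leq s\}$ form a smooth family of domains. Away from $\Omega_j$ the estimate \eqref{eq:levels} applies to $d_j$. So the family $\{d_j\leq s\}$, $s\geq0$, is non-concentrating and has bounded perimeter.

We may therefore extend $e^{-f}$ from $\Omega_j$ to a weight $\varrho_j$ on $N_j$, dropping to a small value within a thin collar, so that
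\begin{equation}\label{eq:fill}
P_{\varrho_j}(\{d_j\leq s\})\leq2P(\Omega_j)\qquad\text{for all }s\geq0 .
\end{equation}
When $j\geq R+2$ we extend $\chi_R$ from $\Omega_j$ to $N_j$ by the value $1$.

\begin{lem}\label{lem:approx}
Each $\omega_p$ is finite. Given $R\geq1$, for all sufficiently large $j$, all $t\in[0,t_0]$ and all $p$,
\begin{equation}\label{eq:approx}
\big|\omega_p(N_j,\varrho_je^{t\chi_R})-\omega_p\big|\leq4(p+1)\e_R .
\end{equation}
In particular $\omega_p(N_j,\varrho_j)\to\omega_p$ as $j\to\infty$, and $\omega_p/p\to0$ as $p\to\infty$.
\end{lem}

\begin{proof}
Take $j\geq R+2$ so large that $P(\Omega_j)\leq\e_R$. We apply Lemma~\ref{lem:glue} twice, with $K=B_R$.

On $N$ take $\zeta=(r-R)_+$ and $\eta=\e_R$. This gives
\[
\omega_p\leq\omega_p(N_j,\varrho_je^{t\chi_R})+(p+1)\e_R<\infty .
\]
On $N_j$ take $\zeta=(r-R)_+$ in $\Omega_j$ and $\zeta=j+1+d_j$ outside $\Omega_j$. Each sublevel set is either $B_s\cap\Omega_j$ with $s\geq R$, or $\{d_j\leq s\}$ with $s\geq0$. By \eqref{eq:fill} and $e^{t\chi_R}\leq2$ we may take $\eta=4\e_R$. This proves \eqref{eq:approx}.

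The last two assertions follow from \eqref{eq:approx} with $t=0$, from \eqref{eq:epsR}, and from the Gromov--Guth bound on $N_j$.
\end{proof}

\subsection{Concluding argument for the proof of Theorem~\ref{thm:widths}}

Fix $p$, and put $C_3=4(p+1)(1+2/t_0)$. By \eqref{eq:lower} and \eqref{eq:epsR} we may restrict to radii $R\geq R_0+1$ with $C_3\e_R<\omega_p$.

\emph{Step 1: the limit $j\to\infty$.} Apply Proposition~\ref{prop:select} on $(N_j,\varrho_j)$ with $\chi=\chi_R$ and $\tau=t_0$. We obtain weights $\varrho_{R,j}=\varrho_je^{t_j\chi_R+\psi_j}$ and varifolds $V_{R,j}\in\cS_p(N_j,\varrho_{R,j})$, satisfying (Z) if $n\leq6$. By \eqref{eq:approx}, for large $j$,
\begin{align*}
\big|\,\|V_{R,j}\|_{\varrho_{R,j}}(N_j)-\omega_p\big|&\leq4(p+1)\e_R+1/j,\\
\|V_{R,j}\|_{\varrho_{R,j}}(N_j\setminus B_{R+1})&\leq8(p+1)\e_R/t_0+1/j .
\end{align*}

Restrict these varifolds to the interior of $\Omega_j$ and use Theorem~\ref{thm:compact}. Along a subsequence, $t_j\to t\in[0,t_0]$ and $V_{R,j}\to V_R\in\cS_p(N,\varrho_R)$, where $\varrho_R=e^{-f+t\chi_R}$. Total mass is lower semicontinuous under this convergence, while the mass of the compact set $B_{R+1}$ is upper semicontinuous. Hence
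\begin{equation}\label{eq:massR}
\big|\,\|V_R\|_{\varrho_R}(N)-\omega_p\big|\leq C_3\e_R .
\end{equation}

\emph{Step 2: uniform decay.} By \eqref{eq:massR}, $V_R$ is non-zero and has weighted mass at most $2\omega_p$. By Proposition~\ref{prop:gap}, $V_R=m|M|$ with $M$ connected, and $m\sigma(M)\leq2\omega_p$. Proposition~\ref{prop:decay} gives
\begin{equation}\label{eq:tight}
\|V_R\|_{\varrho_R}(N\setminus B_{R_0+1+s})\leq2mC_2\,\sigma(M)^2s^{-2}\leq8C_2\,\omega_p^2\,s^{-2}.
\end{equation}
The right-hand side does not depend on $R$.

\emph{Step 3: the limit $R\to\infty$.} Since $\varrho_R=e^{-f}$ on $B_R$, Theorem~\ref{thm:compact} gives $R_k\to\infty$ with $V_{R_k}\to V\in\cS_p(N,e^{-f})$. By \eqref{eq:massR} and \eqref{eq:tight}, $\|V\|_{e^{-f}}(N)=\omega_p$. By Proposition~\ref{prop:gap} with $w=1$, we have $V=m_p|M_p|$ with $M_p$ connected. This proves the first assertion of the theorem.

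\emph{Step 4: multiplicity.} Let $n\leq6$. By Theorem~\ref{thm:compact}, condition (Z) passes to $V_R$ and then to $V$. Suppose that $M_p$ were stable. The second variation formula for weighted area (see \cite{CMZ2}) would give
\[
\kappa\int_{M_p}\eta^2d\sigma\leq\int_{M_p}\big(|A|^2+\Ric_f(\nu,\nu)\big)\eta^2d\sigma\leq\int_{M_p}|\nabla\eta|^2d\sigma
\]
for all compactly supported Lipschitz functions $\eta$. As $0<\sigma(M_p)<\infty$, this fails for $\eta=\min\{1,(2-r/k)_+\}$ with $k$ large. So $M_p$ is two-sided and $m_p=1$. The lower bound on $\sigma(M_p)$ is \eqref{eq:lower}.

This completes the proof of Theorem~\ref{thm:widths}, and with it the proof of Theorem~\ref{thm:main} for $n\leq6$. \qed

\section{Extension of the existence theorem to the case $n\geq7$}\label{sec:high}

Since the $m_p$ may now exceed $1$, the growth of $\omega_p$ does not by itself give distinct hypersurfaces. We use the following Lusternik--Schnirelmann lemma.

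\begin{lem}\label{lem:LS}
If $\omega_p=\omega_{p+1}$, then every open ball $B\subset N$ meets a connected $f$-minimal hypersurface of finite weighted area and index at most $p$.
\end{lem}

\begin{proof}
Choose $\theta\in C_c^\infty(B)$ with $0\leq\theta\leq1$ and $\theta=1$ on a small ball $B'$. By the relative isoperimetric inequality there is $a>0$ such that
\[
\sigma(\partial^*E\cap B')\geq a\qquad\text{whenever}\qquad\big|\mu(E\cap B')-\tfrac12\mu(B')\big|\leq\tfrac14\mu(B').
\]

Let $j$ be large, and let $\Phi$ be a $(p+1)$-sweepout of $N_j$. The function $v(x)=\mu(\Phi(x)\cap B')-\frac12\mu(B')$ is odd, so $|v|$ descends to $X$ and $\lambda$ vanishes on $\{|v|>0\}$. After subdividing $X$, choose a subcomplex $X'\subset\{|v|\leq\frac14\mu(B')\}$ that is a neighbourhood of $\{v=0\}$. If $\lambda^p$ vanished on $X'$, then $\lambda^{p+1}$ would vanish on $X$. So $\Phi$ restricts to a $p$-sweepout over $X'$, each of whose members has weighted perimeter at least $a$ in $B'$. It follows that, for $\tau>0$,
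\begin{equation}\label{eq:drop}
\omega_p(N_j,\varrho_je^{-\tau\theta})\leq\omega_{p+1}(N_j,\varrho_j)-(1-e^{-\tau})a .
\end{equation}

By Lemma~\ref{lem:approx}, $\delta_j:=\omega_{p+1}(N_j,\varrho_j)-\omega_p(N_j,\varrho_j)\to0$. Choose $\tau_j\downarrow0$ with $\delta_j/\tau_j\to0$, and apply Proposition~\ref{prop:select} on $(N_j,\varrho_j)$ with $\chi=-\theta$ and $\tau=\tau_j$. We obtain weights $\varrho_j'$ converging locally smoothly to $e^{-f}$, and varifolds $V_j\in\cS_p(N_j,\varrho'_j)$ of bounded weighted mass. By \eqref{eq:drop},
\[
\liminf_{j\to\infty}\int\theta\,d\|V_j\|_{\varrho_j'}\geq a .
\]
By Theorem~\ref{thm:compact}, a subsequence converges to some $V\in\cS_p(N,e^{-f})$ of finite weighted mass with $\|V\|(B)>0$. A component of $V$ that meets $B$ is the required hypersurface.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $M^1,\dots,M^\ell$ are all the connected $f$-minimal hypersurfaces of finite weighted area and finite index. The union of their closures is a closed null set, so some ball avoids it. By Lemma~\ref{lem:LS}, the non-decreasing sequence $(\omega_p)$ is then strictly increasing.

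By Theorem~\ref{thm:widths}, each of the $p$ distinct numbers $\omega_1,\dots,\omega_p$ is a positive integer multiple of some $\sigma(M^i)$. Hence
\[
p\leq\omega_p\sum_{i=1}^\ell\frac1{\sigma(M^i)}\qquad\text{for all }p .
\]
This contradicts $\omega_p/p\to0$, which was proved in Lemma~\ref{lem:approx}.
\end{proof}

\section{Appendix: index of notation}

\begin{itemize}
\item $r$, $B_s$: the distance from $o$, and the closed ball of radius $s$ about $o$.
\item $\mu$, $\sigma$, $P$: volume, area and perimeter with weight $e^{-f}$.
\item $\e_R$: the bound \eqref{eq:epsR} for the perimeters of large balls.
\item $\chi_R$, $C_0$, $t_0$: Lemma~\ref{lem:cutoff} and \eqref{eq:w}.
\item $\omega_p(N',\varrho)$, $\omega_p$: Definition~\ref{def:width}.
\item $\cS_p(U,\varrho)$, $\|V\|_\varrho$, condition (Z): see before Theorem~\ref{thm:compact}.
\item $\Omega_j$, $N_j$, $\varrho_j$: the closed approximations of Section~\ref{sec:proof}.
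\end{itemize}

\end{document}
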